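\documentclass[aps,prd,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Optimal bounds on the information flux of a black hole and the sparsity of Hawking radiation for arbitrary rainbow functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the information flux and the sparsity of Schwarzschild radiation in rainbow gravity, with arbitrary rainbow functions and exact greybody factors. Both the entropy per quantum and the sparsity have positive lower bounds that depend on neither the mass nor the rainbow functions, and we identify the optimal bounds. A new upper bound on the greybody factors makes them explicit: photons always carry more than $7.14$ nats each and have sparsity above $38$, while for gravitons the figures are $8.68$ and $108$. For monotone dispersion relations with unbounded momentum and a mild growth condition, the sparsity diverges at small mass if and only if the energy is a slowly varying function of the momentum. In the quartic model studied by Feng and Yang, the sparsity is finite at the proposed remnant mass and diverges as $M^{-2}$ for photons and gravitons. The Bekenstein entropy loss per quantum of these fields falls monotonically to a nonzero limit.
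\end{abstract}
\maketitle

\section{Introduction}

A black hole has an entropy \cite{Bek} and emits thermal radiation \cite{Haw}. Page computed the emission rates, including the greybody factors due to scattering outside the horizon \cite{Page}. Two features of this flux have since been studied on their own. One is the entropy per quantum, which measures the information that must be hidden in correlations if evaporation is unitary \cite{AV}. The other is the sparsity, the mean time between quanta divided by their period. Gray \emph{et al.} found numerically that it is $26.78$, $244.5$ and $4964$ for scalars, photons and gravitons \cite{Gray}.

Whether these features survive near the Planck scale has been examined one model at a time. With the generalized uncertainty principle (GUP), Alonso-Serrano \emph{et al.} found that the entropy per quantum drops and the radiation ceases to be sparse \cite{ADG}. Ong found growing sparsity for a negative GUP parameter \cite{Ong}. Recent papers treat noncommutative and regular black holes \cite{Tou,Ahm}. These estimates insert a corrected temperature and area into blackbody formulas.

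In rainbow gravity (RG), the metric depends on the energy of the probe \cite{MS}. Feng and Yang took one pair of rainbow functions and a Planck spectrum with a single temperature. They concluded that the Bekenstein entropy loss per quantum vanishes and the sparsity diverges at a remnant mass \cite{FY}. However, each energy has its own temperature in RG, and the choice of one representative energy is ambiguous \cite{BJ}. Mu, Wang and Yang kept the energy dependence and obtained the luminosity in geometric optics \cite{MWY}. Geometric optics is inadequate for the sparsity, which it underestimates about nineteenfold for photons \cite{Gray}.

Here we treat all rainbow functions at once, keep the exact greybody factors, and find the best possible lower bounds on the entropy per quantum and on the sparsity. Their explicit evaluation needs an \emph{upper} bound on the greybody factors. The familiar rigorous bounds, including those of WKB type, are lower bounds \cite{Vis,BV1,BV2}, and the smallness of the mode occupations has been argued by estimates \cite{BMZ}. We therefore prove the bound that is needed.

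Section~\ref{s2} sets up the spectrum and Section~\ref{s3} bounds the occupation numbers. The information flux is treated in Section~\ref{s4} and the sparsity in Section~\ref{s5}. Section~\ref{s6} contains the discussion. We set $G=c=\hbar=k_B=1$.

\section{A brief on the spectrum of the rainbow Schwarzschild black hole}
\label{s2}

The dispersion relation $E^2\mathcal F^2-p^2\mathcal G^2=m^2$, with positive rainbow functions $\mathcal F(E)$ and $\mathcal G(E)$ that tend to $1$ at low energy, leads to the metric \cite{MS}
\begin{equation}
ds^2=-\frac{1-2M/r}{\mathcal F^2}dt^2+\frac1{\mathcal G^2}\Big[\frac{dr^2}{1-2M/r}+r^2d\Omega^2\Big].
\label{metric}
\end{equation}
At fixed $E$, this is a constant multiple of the Schwarzschild metric with time $t\mathcal G/\mathcal F$. A massless mode $e^{-iEt}$ therefore obeys the ordinary Schwarzschild equation at frequency
\begin{equation}
k(E)=E\mathcal F/\mathcal G ,
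\end{equation}
which is also its momentum. Its temperature is $T(E)=\mathcal G/(8\pi M\mathcal F)$ \cite{MWY}. We write
\begin{equation}
x=E/T(E)=\beta k(E),\qquad \beta=8\pi M .
\end{equation}

We consider massless bosons of spin $s=0,1,2$, with $g=1,2,2$ polarizations and multipoles $l\ge s$. Put $u=2M/r$, $L=l(l+1)$ and $w=2Mk=x/4\pi$. A prime denotes the derivative with respect to $r_*=1/u+\ln(1/u-1)$. The radial equation is
\begin{gather}
\psi''+(w^2-V)\psi=0,\qquad V=\rho\,[L+(1-s^2)u],\nonumber\\
\rho=u^2(1-u)=-u'.
\label{RW}
\end{gather}
Its transmission probability $\Gamma_l$ is the greybody factor. The two graviton parities have the same $\Gamma_l$ \cite{Cha}.

As in ref.~\cite{MWY}, the fields are test fields at fixed $M$. The outgoing modes are in independent thermal states, with occupation and entropy
\begin{equation}
n_l=\frac{\Gamma_l}{e^x-1},\qquad \sigma(n)=(1+n)\ln(1+n)-n\ln n .
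\end{equation}
Summing over the channels gives
\begin{equation}
h(x)=g\sum_l(2l+1)n_l,\quad H(x)=g\sum_l(2l+1)\sigma(n_l).
\end{equation}
These two functions contain neither $M$ nor the rainbow functions. The number, energy and entropy fluxes are
\begin{equation}
(\dot N,P,\dot S)=\int\frac{dE}{2\pi}\,(h,Eh,H)\big|_{x=\beta k(E)} .
\label{flux}
\end{equation}
Unless stated otherwise, $k(E)$ is any positive measurable function and $0<\dot N<\infty$. The integral may run over any set of allowed energies, so a maximal energy or a cutoff $E<M$ is included. Brackets $\langle\cdot\rangle$ denote the average over emitted quanta.

Our main example is the Amelino-Camelia family
\begin{equation}
\mathcal F=1,\quad \mathcal G=\sqrt{1-y},\quad y=\eta\Big(\frac{E}{E_p}\Big)^\nu=\Big(\frac E{E_*}\Big)^\nu,
\label{AC}
\end{equation}
with $\eta,\nu>0$. Ref.~\cite{FY} takes $\nu=4$ and sets $E=1/4M$ in $T(E)$, which then vanishes at $M_{\rm res}=1/4E_*$. As noted in ref.~\cite{MWY}, a substitution of this kind uses the undeformed relation between energy and wavelength. With the deformed relation, $k$ takes every positive value as $E$ runs over $(0,E_*)$.

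\section{The occupation numbers of the rainbow Schwarzschild black hole}
\label{s3}

In this section we bound $n_l$ at all frequencies. We first control the wave outside the barrier, then carry it across the barrier, and finally estimate the barrier action.

Some facts about $V$ are needed. Differentiating with respect to $u$ gives
\begin{align}
V_u&=u\,[2L+3(1-s^2-L)u-4(1-s^2)u^2]\nonumber\\
&=u\,(u_m-u)R(u),
\end{align}
where $u_m$ is the only peak and $R$ is positive on $(0,1]$. The signs of the bracket at $u=3/5$, $2/3$ and $3/4$ locate the peak.
\begin{itemize}
\item For $s=0$, $2/3<u_m\le3/4$ and $R=4(u+u_2)$ with $u_2\ge0$.
\item For $s=1$, $u_m=2/3$ and $R$ is constant.
\item For $s=2$, $3/5<u_m<2/3$ and $R=12(u_2-u)$ with $u_2=L/6u_m>3/2$.
\end{itemize}
In each case $R_u/R\le1/u$, and
\begin{equation}
\frac3u-\frac1{1-u}+\frac{R_u}R\ge0\qquad(0<u<u_m).
\label{Rineq}
\end{equation}
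For $s=2$ this holds because the first two terms exceed $3/2$ and the last exceeds $-6/5$. Also, $V_{uu}$ changes sign once in $(0,1)$, from positive to negative, at a point $u_i$. Since $V_{uu}(1/2)=-L$, we have $u_i\le1/2$.

Let $0<w^2<V(u_m)$. In the two regions where $V<w^2$, define $K=\sqrt{w^2-V}$ and $\alpha=|V'|/2K^3$. Then
\begin{equation}
\frac{d\ln\alpha}{du}=\frac2u-\frac1{1-u}+\frac{V_{uu}}{V_u}+\frac{3V_u}{2K^2}.
\label{dalpha}
\end{equation}
This is positive for $u\le u_i$. For $u>u_i$, concavity gives $K^2\le V(u_m)-V\le V_u(u_m-u)$. Hence eq.~(\ref{dalpha}) is at least
\begin{equation}
Y=\frac3u-\frac1{1-u}+\frac{R_u}R+\frac1{2(u_m-u)}
\end{equation}
for $u<u_m$, and at most $Y$ for $u>u_m$. In the first case $Y>0$ by eq.~(\ref{Rineq}). In the second, the Cauchy--Schwarz inequality and $u_m>3/5$ give
\begin{equation}
Y\le\frac4{u_m}-\frac{(1+2^{-1/2})^2}{1-u_m}<6.67-7.28<0 .
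\end{equation}
Thus $\alpha$ increases toward the barrier on both sides.

Let $\psi_L\sim e^{-iwr_*}$ at the horizon and $\psi_R\sim e^{iwr_*}$ at infinity, and write
\begin{equation}
\frac{\psi_L'}{\psi_L}=p_L-iq_L,\qquad-\frac{\psi_R'}{\psi_R}=p_R-iq_R .
\end{equation}
Flux conservation gives $q_{L,R}=w/|\psi_{L,R}|^2$. We determine the sign of $p_L$ with a monotone function, in the spirit of the Sonin--P\'olya theorem \cite{Sze}. To the left of the barrier, $\mu=\psi_L'/(K\psi_L)=\xi-i\zeta$ has $\zeta>0$ and satisfies $\mu'=K(\alpha\mu-1-\mu^2)$. That is,
\begin{equation}
\xi'=K(\alpha\xi-1-\xi^2+\zeta^2),\qquad \zeta'=K(\alpha-2\xi)\zeta .
\end{equation}
In the derivative of
\begin{equation}
D=\frac{\xi^2+(\zeta-1)^2-\alpha\xi}{\zeta},
\end{equation}
the terms containing $\xi'$ and $\zeta'$ cancel. Since $\alpha'\ge0$, we obtain
\begin{equation}
D'=-\alpha'\xi/\zeta\le\alpha'D/\alpha ,
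\end{equation}
so $D/\alpha$ does not increase. At the asymptotic end, $\mu+i=O(V)$ and $V^2/|V'|\to0$, so $D/\alpha\to0$ there. Hence $D\le0$, which forces $\xi\ge0$. Thus $|\psi_L|$ does not decrease, from its initial value $1$, up to the turning point. The argument applies to $\psi_R$ after reversing $r_*$, with the same two asymptotic estimates. At the respective turning points we therefore have
\begin{equation}
p_L,\,p_R\ge0,\qquad 0<q_L,\,q_R\le w .
\label{pq}
\end{equation}

Next, let $\kappa=\sqrt{V-w^2}$ between the turning points, and let $T_{ij}$ be the matrix that carries $(\psi,\psi')$ from the left one to the right one. All its entries are positive. The Wronskian of $\psi_L$ with $\bar\psi_R$ gives the reflected amplitude, so that $\Gamma_l^{-1}-1=|Z|^2/4Q$, where $Q=q_Lq_R$ and
\begin{align}
Z={}&T_{21}+T_{22}(p_L-iq_L)+T_{11}(p_R+iq_R)\nonumber\\
&+T_{12}(p_L-iq_L)(p_R+iq_R).
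\end{align}
By eq.~(\ref{pq}), ${\rm Re}\,Z\ge T_{21}+T_{12}Q$. Therefore
\begin{equation}
\frac1{\Gamma_l}-1\ge\frac{(T_{21}+T_{12}Q)^2}{4Q}\ge T_{12}T_{21},\qquad Q\le w^2 .
\label{cross}
\end{equation}
Iterating the radial equation gives
\begin{align}
T_{12}&=\sum_{j\ge0}\int\kappa_2^2\kappa_4^2\cdots\kappa_{2j}^2,\nonumber\\
T_{21}&=\sum_{j\ge0}\int\kappa_1^2\kappa_3^2\cdots\kappa_{2j+1}^2,
\label{dyson}
\end{align}
where the $j$th integral runs over $2j+1$ ordered points in the barrier and $\kappa_i$ is the value at the $i$th point. With $\Theta=\int\kappa\,dr_*$, the Cauchy--Schwarz inequality yields
\begin{equation}
\sqrt{T_{12}T_{21}}\ge\sum_j\int\kappa_1\cdots\kappa_{2j+1}=\sinh\Theta .
\end{equation}
The WKB action thus gives an exact bound for every multipole and frequency,
\begin{equation}
\Gamma_l\le\sech^2\Theta ,
\label{wkb}
\end{equation}
where $\Theta=0$ above the barrier.

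We now estimate $\Theta$ for $l\ge1$. One has $V\ge\Lambda\rho$, with $\Lambda=L$ for $s=0,1$ and $\Lambda=L-3$ for $s=2$. Define
\begin{equation}
x_l=\frac{8\pi}{3\sqrt3}\sqrt\Lambda>6.84,\qquad z=\frac x{x_l},
\end{equation}
and suppose $z<1$. For $\tau\ge0$ and $C=\cosh\tau$, the two radii $r/2M=1+e^{\pm3\tau}/2C$ share the value
\begin{equation}
\rho=\frac{4C^2}{(4C^2-1)^3}\equiv\frac4{27}\sech^2\phi .
\end{equation}
Their distance in $r_*$ is $\Delta=(4C^2-1)\tanh\tau+6\tau$. Differentiation gives $d\phi/d\tau=\sqrt{4C^2-1}/C$ and $d\Delta/d\tau=(4C^2-1)(2C^2+1)/C^2$. Hence
\begin{align}
\frac{d\Delta}{d\phi}&=\frac{3\sqrt3}2\cosh\phi+\frac32\sqrt{4-C^{-2}}\nonumber\\
&\ge\frac{3\sqrt3}2(1+\cosh\phi).
\end{align}
It follows that $\Theta\ge\sqrt\Lambda\,J(z)$, where
\begin{equation}
J(z)=\int_0^{{\rm arcsech}\,z}\!\sqrt{\sech^2\phi-z^2}\,(1+\cosh\phi)\,d\phi .
\end{equation}
Differentiate, substitute $z\sinh\phi=\sqrt{1-z^2}\sin\theta$, and use the concavity of the square root:
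\begin{align}
-\frac{dJ}{dz}&=\int_0^{\pi/2}\Big(1+\frac{\sqrt{\sin^2\theta+z^2\cos^2\theta}}z\Big)d\theta\nonumber\\
&\ge\frac{3\pi}4+\frac\pi{4z}.
\end{align}
Since $J(1)=0$, we arrive at
\begin{equation}
\Theta\ge\frac\pi4\sqrt\Lambda\,\big[3(1-z)-\ln z\big].
\label{action}
\end{equation}

Put $\gamma=4/3\sqrt3$. The maximum of $e^{2\gamma\Theta}\sech^2\Theta$ is $(1+\gamma)^{1+\gamma}(1-\gamma)^{1-\gamma}<1.96$. Equations~(\ref{wkb}) and (\ref{action}) then give
\begin{equation}
\Gamma_le^{-x}\le1.96\,e^{-x_l}(ze^{1-z})^{x_l/4}.
\end{equation}
As $x_l>4$ and $ze^{1-z}\le1$, this implies $n_l\le1.96\,e^{-x_l}f(z)$ with $f=ze^{1-z}/(1-e^{-x_lz})$. The function $\ln f$ is concave, so it lies below its tangent at $z=1$. This gives $\ln f\le(1+x_l)/(e^{x_l}-1)<0.01$. For $z\ge1$ we simply use $n_l\le1/(e^{x_l}-1)$. Altogether, for every $x>0$ and $l\ge1$,
\begin{equation}
n_l(x)<2e^{-x_l}.
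\label{occ}
\end{equation}

The scalar monopole, $V=u^3(1-u)$, remains. For $w\ge0.18$, the bound $\Gamma_0\le1$ gives $n_0<0.117$. For $w<0.18$, the interval $0.38\le u\le0.96$ lies inside the barrier. It has $r_*$-length $d<5.26$, and on it $\int V\,dr_*=A=0.3886$. The first terms of eq.~(\ref{dyson}) give $T_{12}\ge d$ and $T_{21}\ge A-w^2d$. Since $2w^2d<A$, the function $(A-w^2d+Qd)^2/4Q$ decreases on $0<Q\le w^2$. Equation~(\ref{cross}) then gives $\Gamma_0\le4w^2/A^2$. With $x^2/(e^x-1)<0.648$, we find $n_0<0.109$.

Let $n_*=\sup_{l,x}n_l$ and $h_*=\sup_xh$. Summing eq.~(\ref{occ}) for photons gives
\begin{equation}
h_*<12e^{-6.8402}+20e^{-11.847}+28e^{-16.755}+\cdots ,
\end{equation}
which is below $0.0130$. The results for all three spins are in Table~\ref{tab}.

\begin{table}[b]
\caption{\label{tab}Bounds valid for all rainbow functions and all masses. The entropy per quantum $I$ is in nats.}
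\begin{ruledtabular}
\begin{tabular}{ccccc}
$s$&$n_*<$&$h_*<$&$I>$&$\chi>$\\ \hline
0&$0.117$&$0.124$&$3.1$&$4$\\
1&$2.14\times10^{-3}$&$1.30\times10^{-2}$&$7.14$&$38$\\
2&$4.60\times10^{-4}$&$4.62\times10^{-3}$&$8.68$&$108$
\end{tabular}
\end{ruledtabular}
\end{table}

By eq.~(\ref{occ}), the sums defining $h$ and $H$ converge uniformly, so both are bounded, continuous and positive. For their tails we use the known behavior $\Gamma_l=O(w^{2l+2})$ at fixed $l$, with $\Gamma_0\simeq4w^2$ for scalars \cite{Page}. Large $l$ is controlled by $\Gamma_l\le4z^{\pi\sqrt\Lambda/2}$, which follows from eqs.~(\ref{wkb}) and (\ref{action}). At large $x$, only $O(x^2)$ channels have $z>1/2$. Hence
\begin{equation}
h=O(x^{2s+1})\ \ (x\to0),\quad h=O(x^2e^{-x})\ \ (x\to\infty).
\label{tails}
\end{equation}
Since $\sigma(n)=O(n^{0.9})$, the same reasoning shows that $H=O(x^{0.9(2s+1)})$ at small $x$ and that $H$ decays exponentially.

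\section{The information flux of the rainbow Schwarzschild black hole}
\label{s4}

Two quantities describe the information flux. The entropy carried per quantum is $I=\dot S/\dot N$. The Bekenstein entropy loss per quantum is obtained by applying the first law to each mode, $b=\langle E/T(E)\rangle=\langle x\rangle$.

For a Planck spectrum with any single temperature, $b=\pi^4/30\zeta(3)\approx2.70$. This also holds under the assumptions of ref.~\cite{FY}. There, $b$ is this constant times $(1-\epsilon)^{-1/2}(1-\epsilon)^{1/2}$, with $\epsilon=(M_{\rm res}/M)^4$. The reported factor $1-\epsilon^2/4$, and with it the zero of $b$, results from truncating the two square roots separately.

We turn to the exact spectrum. By eq.~(\ref{flux}), $I=\langle H/h\rangle$. Moreover $\sigma(n)\ge n(1-\ln n)$. Therefore, for all rainbow functions and all masses,
\begin{equation}
I\ge I_*\equiv\inf_{x>0}\frac{H(x)}{h(x)}\ge1+\ln\frac1{n_*}.
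\label{Ibound}
\end{equation}
This gives the fourth column of Table~\ref{tab}. For comparison, undeformed photons have $b\approx5.71$ \cite{Carr} and $I\approx1.50\,b\approx8.6$ \cite{Page2}. No choice of rainbow functions can lower the entropy per photon by even a fifth.

The constant $I_*$ is optimal at every mass, even among smooth subluminal dispersion relations. Fix $x_0>0$ and a small $\delta>0$, and put $k_0=x_0/\beta$ and $E_0=\delta k_0$. Choose a smooth function $k$ on $[0,E_0)$ with $dk/dE\ge1$, equal to $E$ near zero and tending to infinity at $E_0$, such that
\begin{equation}
k(E)=k_0+E\qquad\text{for }\delta E_0\le E\le(1-\delta)E_0 .
\end{equation}
It comes from $\mathcal F=1$ and $\mathcal G=E/k$. Since $h$ and $H$ are bounded and continuous, as $\delta\to0$ we have
\begin{gather}
2\pi\dot N\simeq E_0h(x_0),\qquad 2\pi\dot S\simeq E_0H(x_0),\nonumber\\
2\pi P\simeq\tfrac12E_0^2h(x_0).
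\label{extremal}
\end{gather}
Thus $I\to H(x_0)/h(x_0)$, which can be made arbitrarily close to $I_*$.

For the family (\ref{AC}) we can follow the whole evolution. With $a=\nu/2-1$, the group velocity $v=dE/dk$ satisfies
\begin{equation}
v=\frac{(1-y)^{3/2}}{1+ay},\qquad k^3v=\frac{E^3}{1+ay},
\label{vel}
\end{equation}
and
\begin{equation}
\varepsilon\equiv-\frac{d\ln v}{d\ln k}=\frac{\nu y(\nu+1+ay)}{2(1+ay)^2}.
\end{equation}
The derivative $d\varepsilon/dy$ has the sign of $\nu+1-(\nu-1)ay$, which is positive on $0<y<1$ when $\nu\le5$. The emitted quanta are distributed in $x$ with weight $h(x)\,v(x/\beta)$. Hence, for $\nu\le5$,
\begin{equation}
\frac{db}{d\ln M}=\langle x\varepsilon\rangle-\langle x\rangle\langle\varepsilon\rangle>0 ,
\end{equation}
because $\varepsilon$ increases with $x$. The entropy loss per quantum does decrease strictly during evaporation, as ref.~\cite{FY} proposed.

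Its limit depends on the spin. Let $m_j=\int_0^\infty x^jh\,dx$. For $s=1,2$, eq.~(\ref{tails}) shows that $m_{-3}$ is finite. By eq.~(\ref{vel}), $k^3v$ is bounded and tends to $2E_*^3/\nu$ at large $k$. Dominated convergence gives, for any $\nu>0$ and $M\to0$,
\begin{gather}
2\pi\dot N\simeq\frac2\nu m_{-3}\beta^2E_*^3,\qquad\langle E\rangle\to E_*,\label{late}\\
b\to\frac{m_{-2}}{m_{-3}}>0,\qquad I\to\frac1{m_{-3}}\int_0^\infty\frac{H\,dx}{x^3}<\infty .
\end{gather}
For $s=0$, we have $h\simeq x/4\pi^2$ at small $x$, and both $h/x$ and $h/x^{1/2}$ are bounded. Since $k\propto(E_*-E)^{-1/2}$ near $E_*$, the functions $k$ and $k^{3/2}$ are integrable in $E$. It follows that
\begin{equation}
2\pi\dot N\simeq\frac\beta{4\pi^2}\int_0^{E_*}k\,dE,\qquad b=O(M^{1/2}).
\label{late0}
\end{equation}
So $b$ tends to zero only for scalars, and only as $M\to0$. Even then, eq.~(\ref{Ibound}) keeps the entropy of each quantum above $3.1$ nats.

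\section{The RG corrected sparsity of Hawking radiation}
\label{s5}

We use the average-energy sparsity of ref.~\cite{Gray}, the ratio of the mean gap $1/\dot N$ to the period $2\pi/\langle E\rangle$:
\begin{equation}
\chi=\frac{\langle E\rangle}{2\pi\dot N}=\frac{\int Eh\,dE}{\big(\int h\,dE\big)^2}.
\label{chi}
\end{equation}
For a Planck spectrum it is a fixed multiple of $\lambda_{\rm thermal}^2/A_{\rm effective}$, the quantity used in ref.~\cite{FY}.

A rainbow function only redistributes the values of $h$ along the energy axis, so the bathtub principle \cite{LL} applies. Explicitly, set $h=0$ at forbidden energies and let $U(E)=\int_0^Eh\,dE$. Then $U\le h_*E$, and
\begin{equation}
\int Eh\,dE\ge\frac1{h_*}\int U\,dU=\frac{U(\infty)^2}{2h_*}.
\label{bath}
\end{equation}
Consequently, for all rainbow functions and all masses,
\begin{equation}
\chi\ge\frac1{2h_*}.
\label{chibound}
\end{equation}
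This bound is optimal too. Equation~(\ref{extremal}) gives $\chi\to1/2h(x_0)$, and $x_0$ can be taken at the peak of $h$. The least possible sparsity in RG is thus fixed by the peak height of the ordinary Hawking number spectrum. The last column of Table~\ref{tab} follows. When photons and gravitons are counted together, their functions $h$ add and $\chi>28$.

The distribution of the pauses is also controlled. Consider an ideal counter that receives all channels. For thermal modes, the probability of no count in a time $t$ is $\Pi(t)=\prod\det(1+\mathcal K)^{-1}$ \cite{Mac}. Here the product runs over channels, and $\mathcal K$ is multiplication by $n_l(E)$ compressed to the time window. All the eigenvalues lie in $[0,n_*]$ and their sum is $\dot Nt$. Using $\lambda-\lambda^2/2\le\ln(1+\lambda)\le\lambda$, we obtain
\begin{equation}
e^{-\dot Nt}\le\Pi(t)\le e^{-(1-n_*/2)\dot Nt}.
\end{equation}
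For photons, the exponent equals the Poisson one to within $0.11\%$, for every $t$ and all rainbow functions.

We next determine when $\chi$ diverges as $M\to0$. Let $k(E)$ be continuous and strictly increasing, with inverse $E(k)$. If $k$ is bounded by $k_\infty$, then $h_*$ in eq.~(\ref{chibound}) can be replaced by the supremum over $x\le\beta k_\infty$. By eq.~(\ref{tails}), $\chi$ then grows at least as $M^{-2s-1}$.

Suppose instead that $k$ is unbounded and that $E(2k)/E(k)$ is bounded at large $k$. This growth condition holds for every concave $E(k)$. Put $\mathcal E(x)=E(x/\beta)/E(1/\beta)$, so that
\begin{equation}
\chi=\frac W{\big(\int h\,d\mathcal E\big)^2},\qquad W=\int\mathcal Eh\,d\mathcal E .
\end{equation}
For small $M$, $\mathcal E$ is bounded by a fixed polynomial, while $h$ decays exponentially. Hence $W$ is bounded, and $\int_{x>X}h\,d\mathcal E\to0$ as $X\to\infty$, both uniformly in $M$.

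If $E(2k)/E(k)$ does not tend to $1$, there is a sequence $M\to0$ on which $\mathcal E(2)-\mathcal E(1)$ stays above a positive constant. Since $h$ has a positive minimum on $[1,2]$, $\chi$ is bounded on this sequence.

If the ratio tends to $1$, then iteration and monotonicity give $\mathcal E(x)\to1$ for each $x>0$. Split $\int h\,d\mathcal E=U_1+U_2$ into the parts from $x\le\delta$ and $x>\delta$. Then $U_2\to0$ and $\mathcal E(\delta)U_2\le W$. The argument of eq.~(\ref{bath}) gives $U_1^2\le2h_\delta W$, where $h_\delta=\sup_{x\le\delta}h$. Therefore
\begin{equation}
\chi^{-1/2}\le\sqrt{2h_\delta}+\sqrt{U_2/\mathcal E(\delta)} .
\end{equation}
The right side vanishes on taking $M\to0$ and then $\delta\to0$. We have shown that
\begin{equation}
\lim_{M\to0}\chi=\infty\quad\Longleftrightarrow\quad\lim_{k\to\infty}\frac{E(2k)}{E(k)}=1 .
\label{crit}
\end{equation}

A maximal energy is thus sufficient for divergence, but it is not necessary. For instance, $\mathcal G=1$ and $\mathcal F=(e^{E/E_p}-1)E_p/E$ \cite{Ame} give $E=E_p\ln(1+k/E_p)$, so $\chi$ diverges. No power law $E\propto k^{\,q}$ with $q>0$ gives a divergence.

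For the family (\ref{AC}), $\chi$ is finite at every $M>0$, including $M_{\rm res}$. For photons and gravitons, eq.~(\ref{late}) gives
\begin{equation}
\chi\simeq\frac{\nu}{128\pi^2m_{-3}\,(ME_*)^2}\qquad(M\to0).
\label{law}
\end{equation}
For scalars, the argument of eq.~(\ref{late0}) gives
\begin{equation}
\chi\simeq\frac\pi{2M}\,\frac{\int_0^{E_*}Ek\,dE}{\big(\int_0^{E_*}k\,dE\big)^2}.
\label{law0}
\end{equation}
At $\nu=4$ these become $M_{\rm res}^2/(2\pi^2m_{-3}M^2)$ and $8B(\frac34,\frac12)M_{\rm res}/(\pi M)$, where $B$ is the beta function. They replace the law $[1-(M_{\rm res}/M)^4]^{-3/2}$ of ref.~\cite{FY}.

\section{Discussion}
\label{s6}

Rainbow functions change which energy is assigned to a Schwarzschild mode, but they leave the possible occupation numbers unchanged. These are all small, by eq.~(\ref{occ}) and the monopole estimate. As a result, RG can neither make the radiation dense nor remove the entropy of its quanta. Equations~(\ref{Ibound}) and (\ref{chibound}) express this with optimal constants, and Table~\ref{tab} gives rigorous, though not optimal, numerical estimates of them. Two trends found in ref.~\cite{FY} survive the exact treatment: the entropy loss per quantum falls, and the sparsity eventually diverges. However, neither has a special point at $M_{\rm res}$. The divergence is governed by the criterion (\ref{crit}), and its rate depends on the spin.

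These results concern test fields on the metric (\ref{metric}), labelled by the conserved energy. They also cover a GUP that acts only by replacing $E$ with a wave number $k(E)$ in the wave equation and the Boltzmann factor. They do not cover prescriptions that raise the temperature independently of the wave equation. The loss of sparsity reported in ref.~\cite{ADG} is of that kind.

Backreaction has been neglected. If it is modelled by a cutoff $E<M$, the bounds (\ref{Ibound}) and (\ref{chibound}) remain valid. The cutoff restricts $x$ to $O(M^2)$ at small mass, so $\chi$ then grows at least as $M^{-4s-2}$, with or without RG. In that setting the laws (\ref{law}) and (\ref{law0}) describe the window $E_*\ll M\ll1/E_*$, which exists for large $\eta$. Whether comparable explicit bounds hold for rotating holes, where superradiance raises the occupation numbers, is left open.

\end{document}
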